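\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\ra}{\rightarrow}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\uni}{\mathrm{u}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{On the developability criterion for subalgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moerdijk and Mr\v{c}un which
extends the Almeida-Molino criterion from foliations to Lie groupoids.
The source map need only be locally trivial, rather than proper.
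\end{abstract}

\maketitle

\section*{Introduction}

The first non-integrable Lie algebroids came from foliation theory.
A transversely complete foliation $\cF$ of a manifold $N$ has a
transitive Lie algebroid $\fa(N,\cF)$ over its space of leaf closures,
and Almeida and Molino \cite{AM,Mo88} showed that the integrability of
this algebroid decides whether $\cF$ is developable. Moerdijk and
Mr\v{c}un \cite[Theorem 1.8]{MMdev} found a version for a transversely
complete subgroupoid $H$ of a source-compact Lie groupoid $G$. They
present the Lie algebroid $\fh$ of $H$ as the kernel of a Maurer-Cartan
form with values in a Lie algebroid $\fb(G,\fh)$, and prove that
$$ \fh \mbox{ is developable}
   \quad\Longleftrightarrow\quad
   \fb(G,\fh) \mbox{ is integrable.} $$
Their proof treats the source map as a family of foliated compact
manifolds. It shows that this family is locally trivial, develops a
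fiberwise notion of developability, reduces the integrability of
$\fb(G,\fh)$ to that of its fibers, and quotes the Almeida-Molino
theorem for each fiber.

We work instead with one foliation, namely the foliation $\cF(\fh)$ of
the whole manifold $G$ by the cosets of $H$. Then $\fb(G,\fh)$ is just
the source-vertical part of $\fa=\fa(G,\cF(\fh))$. The Lie algebroid of
$G$ acts on it by inner derivations of $\fa$, and the Maurer-Cartan
equation follows from the fact that the unit section induces a morphism
of Lie algebroids $T(M)\ra T(G)$. The criterion is proved by the cycle
$$ \fh \mbox{ developable}
   \;\Rightarrow\; \fa \mbox{ integrable}
   \;\Rightarrow\; \fb(G,\fh) \mbox{ integrable}
   \;\Rightarrow\; \fh \mbox{ developable.} $$
No theory of families of foliations is needed, and the Almeida-Molino
theorem is not assumed. The first implication comes from a principal
bundle whose action is given by a single formula
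(Lemma \ref{lem:principal}). Apart from textbook facts we quote two
results, both of which are also used in \cite{MMdev}. One is Molino's
fibration by leaf closures, which is needed even to state the theorem.
The other is Lie's second theorem.

Several ingredients are classical, although we include their proofs.
The algebroid $\fa$ is Molino's. The principal bundle of
Proposition \ref{prop:atiyah} is that of Almeida and Molino; see
\cite{Mo88,MMbook}, and \cite{CT} for a recent account. The use of
Lie's second theorem to produce a developing map is standard in the same
context. Lemma \ref{lem:closure} follows the argument of
\cite[Theorem 3.7]{MMsub}, and the formulas for the action and the
Maurer-Cartan form are those of \cite{MMdev}. What we contribute is the
passage through $\fa$, which replaces Sections 2 and 3 of \cite{MMdev},
together with a direct treatment of the principal bundle. Other
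approaches to integrability in this situation are the monodromy groups
of Crainic and Fernandes \cite{CF03}, and their theorem on complete
algebroid actions \cite{CF04}, which \'Alvarez \cite{Al} reproved by
means of double Lie groupoids. We use neither.

Section \ref{sec:statement} contains the definitions and the statement.
In Section \ref{sec:basic} we construct $\fa$, and in
Section \ref{sec:principal} we integrate it. The theorem is proved in
Section \ref{sec:proof}.

\section{Subgroupoids, actions and Maurer-Cartan forms}
\label{sec:statement}

Manifolds are second countable and Hausdorff, except that the manifold
of arrows of a Lie groupoid is Hausdorff only when we say so.

Let $\cF$ be a foliation of a manifold $N$. A vector field $Y$ is
\emph{projectable} if $[Y,Z]$ is tangent to $\cF$ whenever $Z$ is.
The foliation is \emph{transversely complete} if every tangent vector
of $N$ is a value of a complete projectable vector field. Such fields
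lift along covering projections, so transverse completeness passes to
covering spaces. The first result that we quote is the following.

\begin{theo}[Molino \cite{Mo77,Mo88}] \label{theo:molino}
The leaf closures of a transversely complete foliation of a connected
manifold $N$ are the fibers of a surjective submersion
$\pi\colon N\ra W$ onto a Hausdorff manifold.
\end{theo}

We call $\pi$ the \emph{basic fibration}. Every leaf is dense in the
fiber which contains it.

Let $G$ be a source-connected Lie groupoid over $M$, with source map
$\src$, unit section $\uni$ and Lie algebroid $\fg$. We assume that $M$,
and hence $G$, is connected; otherwise one treats each component
separately. Write $\cF(\src)=\Ker(d\src)$, and let
$p\colon\tilde{G}\ra G$ be the source-simply connected cover. Its
arrows are the homotopy classes of paths in source-fibers which start
at a unit. The second result that we quote is Lie's second theorem.

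\begin{theo}[\cite{MX}, {\cite[Proposition 3.5]{MMact}}]
\label{theo:lie}
If $G_1$ and $G_2$ are Lie groupoids and $G_1$ is source-simply
connected, then every morphism from the Lie algebroid of $G_1$ to that
of $G_2$ is the derivative of a morphism $G_1\ra G_2$.
\end{theo}

A \emph{subgroupoid} of $G$ is an injectively immersed, source-connected
Lie subgroupoid over $M$. It is \emph{closed} if its inclusion is a
closed embedding. For a subalgebroid $\fh\subset\fg$ over $M$, the right
invariant extensions of the sections of $\fh$ span a foliation
$\cF(\fh)\subset\cF(\src)$ of $G$. If $\fh$ is the Lie algebroid of a
subgroupoid $H$, the leaves of $\cF(\fh)$ are the cosets $Hg$, and $H$
is called \emph{transversely complete} if $\cF(\fh)$ is. The
subalgebroid $\fh$ is \emph{developable} if it is the Lie algebroid of
a closed subgroupoid of $\tilde{G}$.

We recognize morphisms of Lie algebroids as follows \cite{HM}. Let
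$\Phi$ be a bundle map over $f$ which commutes with the anchors. Call
sections $X$ and $Y$ \emph{related} if $\Phi\circ X=Y\circ f$. If $\Phi$
is a morphism, then brackets of related sections are related.
Conversely, $\Phi$ is a morphism if this holds for some family of
related pairs $(X,Y)$ in which the sections $X$ span every fiber.

Let $\fk$ be a Lie algebroid over $W$, and let $f\colon W\ra M$ be a
surjective submersion with $df\circ\an=0$. An \emph{action} of $\fg$ on
$\fk$ \cite{MMact} assigns to each $X\in\Gamma(\fg)$ a vector field
$R(X)$ on $W$ which projects to $\an(X)$, and a derivation $\nabla_X$ of
the Lie algebra $\Gamma(\fk)$. Both $R$ and $\nabla$ are required to be
$C^\infty(M)$-linear and to preserve brackets, and
\begin{equation} \label{eq:action}
\nabla_X(\varphi Y)=\varphi\nabla_X Y+R(X)(\varphi)Y, \qquad
\an(\nabla_X Y)=[R(X),\an(Y)]
\end{equation}
for $\varphi\in C^\infty(W)$ and $Y\in\Gamma(\fk)$. A
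\emph{Maurer-Cartan form} on $\fg$ with values in $\fk$ is a bundle map
$\theta\colon\fg\ra\fk$, over a section $\alpha$ of $f$, such that
$(\id,\theta)$ is a morphism into the semi-direct product
$\fg\ltimes\fk=f^*\fg\oplus\fk$. Written out, the condition is
\begin{align}
d\alpha\circ\an(X) &= (R(X)+\an(Y))\circ\alpha, \label{eq:mc1}\\
\theta\circ[X,X'] &= ([Y,Y']+\nabla_X Y'-\nabla_{X'}Y)\circ\alpha,
\label{eq:mc2}
\end{align}
whenever $X,X'\in\Gamma(\fg)$ are $\theta$-related to
$Y,Y'\in\Gamma(\fk)$. Such $Y$ and $Y'$ always exist, since $\alpha$ is
a closed embedding.

In the statement below, $\bar{H}$ is the closure of $H$ in $G$ and
$G/\bar{H}$ is its manifold of right cosets (see
Lemma \ref{lem:closure}).

\begin{theo} \label{theo:main}
Suppose that $G$ is Hausdorff and that its source map is a locally
trivial fiber bundle. Let $\fh\subset\fg$ be the Lie algebroid of a
transversely complete subgroupoid $H$. Then there is a regular Lie
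algebroid $\fb(G,\fh)$ over $G/\bar{H}$ with the following properties.
\begin{enumerate}
\item[(i)] There is a natural surjective morphism of Lie algebroids
$\cF(\src)\ra\fb(G,\fh)$ over $G\ra G/\bar{H}$, and its kernel is
$\cF(\fh)$.
\item[(ii)] $\fg$ acts on $\fb(G,\fh)$, lifting its natural action on
$G/\bar{H}$.
\item[(iii)] There is a $\fb(G,\fh)$-valued Maurer-Cartan form on $\fg$
whose kernel is $\fh$.
\item[(iv)] $\fb(G,\fh)$ is integrable precisely when $\fh$ is
developable.
\end{enumerate}
\end{theo}

A proper submersion is locally trivial by Ehresmann's theorem. Thus
Theorem \ref{theo:main} contains \cite[Theorem 1.8]{MMdev}, where $G$
is Hausdorff with proper source map. It also contains the extension
noted there, in which the source map is a locally trivial bundle of
transversely complete foliations.

\section{The basic algebroid of a foliation} \label{sec:basic}

Let $\cF$ be a transversely complete foliation of a connected manifold
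$N$, with basic fibration $\pi\colon N\ra W$ and normal bundle
$\nu=T(N)/\cF$. The sections of $\nu$ represented by projectable vector
fields are called \emph{transverse fields}. They form a Lie algebra.
In foliation charts they are the sections whose coefficients are
constant along the plaques.

\begin{lem} \label{lem:basic}
There is a transitive Lie algebroid $\fa=\fa(N,\cF)$ over $W$ with
$\pi^*\fa=\nu$, whose Lie algebra of sections is the Lie algebra of
transverse fields. The projection $\omega\colon T(N)\ra\nu\ra\fa$ is a
surjective morphism of Lie algebroids over $\pi$, with kernel $\cF$.
\end{lem}

\begin{proof}
The leaves are dense in the fibers of $\pi$. Hence an open union of
leaves has the form $\pi^{-1}(U)$ with $U$ open, and a smooth function
on it which is constant on leaves comes from $U$.

Choose transverse fields $Y_1,\ldots,Y_k$ which form a basis of $\nu$ at
a given point. The set on which they form a basis is an open union of
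leaves, say $\pi^{-1}(U)$. A section $\sum f_iY_i$ over this set is
transverse if and only if the $f_i$ are constant on leaves, that is,
come from $U$. So the transition matrices between such frames descend
to $W$. They define a vector bundle $\fa$ with $\pi^*\fa=\nu$, whose
sections are the transverse fields.

A projectable vector field preserves the algebra $C^\infty(W)$ of
functions constant on leaves, and its action there depends only on its
class in $\nu$. This defines an anchor on $\fa$ which satisfies the
Leibniz rule and $\an\circ\omega=d\pi$. In particular $\fa$ is
transitive. Finally, the projectable fields span $T(N)$, each is
$\omega$-related to its class, and taking classes preserves brackets.
Thus $\omega$ is a morphism.
\end{proof}

\section{Developability and principal bundles} \label{sec:principal}

The next lemma rests on the fact that an equivariant map is determined
on the closure of an orbit by its value at one point.

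\begin{lem} \label{lem:principal}
Let a group $D$ act by diffeomorphisms on a connected manifold $Q$.
Suppose that the orbit closures are the fibers of a surjective
submersion $\mu\colon Q\ra W$, and that the complete $D$-invariant
vector fields span every tangent space. Then $\mu$ is a principal
bundle for a Lie group $C$, and a vector field on $Q$ is $C$-invariant
if and only if it is $D$-invariant.
\end{lem}

\begin{proof}
Let $P$ be the group of diffeomorphisms of $Q$ which commute with $D$.
Given $q\in Q$, take complete $D$-invariant fields $V_1,\ldots,V_n$
which form a basis at $q$, and put
$$ \phi_t=\exp(t_1V_1)\circ\cdots\circ\exp(t_nV_n)\in P,
   \qquad t\in\RR^n. $$
Then $t\mapsto\phi_t(q)$ is a diffeomorphism near $t=0$. So the orbits
of $P$ are open, and $P$ is transitive.

Fix $e\in Q$, and let $C=\overline{De}$ be the fiber through $e$. Any
$\phi\in P$ sends $\gamma e$ to $\gamma\phi(e)$ for all $\gamma\in D$.
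Hence $\phi$ maps $C$ diffeomorphically onto the fiber through
$\phi(e)$, and $\phi|_C$ is determined by $\phi(e)$. We can therefore
define a map $Q\times C\ra Q$ by
\begin{equation} \label{eq:law}
\phi(e)\cdot c=\phi(c), \qquad \phi\in P,\; c\in C.
\end{equation}
It is smooth, because for $q=\phi(e)$ we have
$\phi_t(q)\cdot c=\phi_t(\phi(c))$.

By (\ref{eq:law}) we have $e\cdot c=c$, $q\cdot e=q$, and
$\phi(q\cdot c)=\phi(q)\cdot c$ for all $\phi\in P$. Writing
$q=\phi(e)$, we get
$$ (q\cdot c)\cdot c'=\phi(c)\cdot c'=\phi(c\cdot c')
   =q\cdot(c\cdot c'). $$
Thus $C$ is a monoid acting on $Q$. The map
$$ Q\times C\longrightarrow Q\times_W Q, \qquad
   (q,c)\longmapsto(q,q\cdot c), $$
is a diffeomorphism on each fiber over the first factor $Q$, so it is a
diffeomorphism. Applying its inverse to the points $(c,e)$ shows that
every $c\in C$ has a right inverse, depending smoothly on $c$. Hence $C$
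is a Lie group, and $\mu$ is a principal $C$-bundle.

Finally, $\gamma\phi(e)=\phi(\gamma e)=\phi(e)\cdot(\gamma e)$ for
$\gamma\in D$. So $D$ acts on $Q$ through the dense subset $De$ of $C$,
and the last assertion follows by continuity.
\end{proof}

The Atiyah algebroid $T(Q)/C$ of a principal $C$-bundle $Q\ra W$ has the
$C$-invariant vector fields as its sections. It is the Lie algebroid of
the gauge groupoid $(Q\times Q)/C$.

\begin{prop} \label{prop:atiyah}
Let $\cF$ be a transversely complete foliation of a connected manifold
$N$, and suppose that its lift to the universal cover of $N$ has closed
leaves. Then $\fa(N,\cF)$ is the Atiyah algebroid of a principal bundle.
\end{prop}

\begin{proof}
Let $\kappa\colon\hat{N}\ra N$ be the universal covering, with deck
group $D$. By Theorem \ref{theo:molino}, the lifted leaves are the
fibers of a surjective submersion $\hat{\pi}\colon\hat{N}\ra Q$. The
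group $D$ acts on $Q$, and $\pi\circ\kappa=\mu\circ\hat{\pi}$ for a
surjective submersion $\mu\colon Q\ra W$.

If $q\in Q$ represents a leaf lying over the leaf $L$ of $\cF$, then
$$ \hat{\pi}^{-1}(Dq)=\kappa^{-1}(L), \qquad
   \hat{\pi}^{-1}\bigl(\mu^{-1}(\mu(q))\bigr)=\kappa^{-1}(\bar{L}). $$
The first set is dense in the second because $\kappa$ is open. So the
orbit closures of $D$ are the fibers of $\mu$.

Transverse fields on $N$ are the same as $D$-invariant transverse fields
on $\hat{N}$, and $d\hat{\pi}$ identifies these with the $D$-invariant
vector fields on $Q$. The fields on $Q$ which come from complete
projectable fields on $N$ are complete, and they span every tangent
space. Thus Lemma \ref{lem:principal} applies, and gives
$\Gamma(\fa)\cong\Gamma(T(Q)/C)$. This identification is
$C^\infty(W)$-linear and preserves brackets and anchors, so
$\fa\cong T(Q)/C$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

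We need two elementary lemmas on groupoids.

\begin{lem} \label{lem:closure}
Let $G$ be Hausdorff, and let $\cF(\fh)$ be transversely complete, with
basic fibration $\pi\colon G\ra W$. Then $\src=\bar{\src}\circ\pi$ for a
surjective submersion $\bar{\src}\colon W\ra M$, and the union $E$ of
the fibers of $\pi$ through the units is a closed subgroupoid whose
cosets are the fibers of $\pi$. If the leaves of $\cF(\fh)$ are closed,
then $E$ has Lie algebroid $\fh$.
\end{lem}

\begin{proof}
The source-fibers are closed unions of leaves, so $\src$ factors through
$\pi$. The section $\alpha=\pi\circ\uni$ of $\bar{\src}$ is a closed
embedding. Hence $E=\pi^{-1}(\alpha(M))$ is a closed submanifold, and
$\src|_E$ is a submersion with connected fibers
$E_x=\pi^{-1}(\alpha(x))$. Right translation by $g\colon x\ra y$
preserves leaves, hence leaf closures, so $E_y\,g$ is the fiber of $\pi$
through $g$. For $g\in E$ this says that $E_y\,g=E_x$, which shows that
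$E$ is closed under products and inverses. Its Lie algebroid is the
restriction of $\Ker(d\pi)$ to the units. This is $\fh$ if the leaves
are closed.
\end{proof}

\begin{lem} \label{lem:cover}
If $G$ is Hausdorff and $\src$ is locally trivial, then
$p\colon\tilde{G}\ra G$ is a covering projection. In particular,
$\tilde{G}$ is Hausdorff.
\end{lem}

\begin{proof}
Let $U\subset M$ be an open ball with $\src^{-1}(U)\cong U\times F$.
Lift the unit section over $U$ to a section $\sigma$ of the universal
cover $U\times\tilde{F}$. A path in $\src^{-1}(x)$ starting at $1_x$ has
a unique lift starting at $\sigma(x)$. Taking the end point of this lift
identifies $p$ over $\src^{-1}(U)$ with the covering
$U\times\tilde{F}\ra U\times F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We use the notation of Lemma \ref{lem:closure}. Since
$H\subset E\subset\bar{H}$ and $E$ is closed, we have $E=\bar{H}$ and
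$W=G/\bar{H}$. Let $\fa=\fa(G,\cF(\fh))$ and $\omega\colon T(G)\ra\fa$
be as in Lemma \ref{lem:basic}, and define
$$ \fb=\fb(G,\fh)=\an^{-1}\bigl(\Ker(d\bar{\src})\bigr)\subset\fa. $$
Its sections are the source-vertical transverse fields, so this is the
algebroid considered in \cite{MMdev}.

\smallskip
(i) Since $\fa$ is transitive and $\Ker(d\bar{\src})$ is an involutive
subbundle, $\fb$ is a subalgebroid whose anchor has image
$\Ker(d\bar{\src})$. So $\fb$ is regular. From
$d\bar{\src}\circ\an\circ\omega=d\src$ we get
$\omega^{-1}(\fb)=\cF(\src)$. Hence $\omega$ restricts to a surjective
morphism $\cF(\src)\ra\fb$ with kernel $\cF(\fh)$.

\smallskip
(ii) For $X\in\Gamma(\fg)$, let $X^l$ be the image under inversion of
the right invariant extension of $X$. The field $X^l$ generates right
translations and projects to $\an(X)$ along $\src$. It commutes with all
right invariant fields, so it is projectable for $\cF(\fh)$. Let
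$r(X)\in\Gamma(\fa)$ be its class. The map
$r\colon\Gamma(\fg)\ra\Gamma(\fa)$ preserves brackets and satisfies
$r(\varphi X)=(\varphi\circ\bar{\src})\,r(X)$, because $X\mapsto X^l$
has the corresponding properties. The natural action of $\fg$ on $W$ is
$R(X)=\an(r(X))$, the projection of $X^l$. Put
$$ \nabla_X Y=[r(X),Y], \qquad Y\in\Gamma(\fb). $$
This lies in $\Gamma(\fb)$, since $R(X)$ and $\an(Y)$ project along
$\bar{\src}$ to $\an(X)$ and $0$. The Lie algebroid axioms of $\fa$ show
that $\nabla_X$ is a derivation satisfying (\ref{eq:action}), and that
$\nabla$ preserves brackets. It is $C^\infty(M)$-linear in $X$ because
$\an(Y)$ annihilates the functions $\varphi\circ\bar{\src}$.

\smallskip
(iii) Let $\theta\colon\fg\ra\fb$ be the restriction of $\omega$ to
$\fg=\cF(\src)|_M$. It covers $\alpha=\pi\circ\uni$, and its kernel is
$\cF(\fh)|_M=\fh$. The composite
$$ \psi\colon\fg\xrightarrow{\;\an\;}T(M)\xrightarrow{\;d\uni\;}T(G)
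   \xrightarrow{\;\omega\;}\fa $$
is a morphism of Lie algebroids over $\alpha$. Differentiating the
identity $gg^{-1}=1$ at the units gives
$d\uni\circ\an(X)=X^l\circ\uni+X$, whence
$$ \psi\circ X=r(X)\circ\alpha+\theta\circ X. $$
So if $X,X'$ are $\theta$-related to $Y,Y'$, then they are
$\psi$-related to $r(X)+Y$ and $r(X')+Y'$. As $\psi$ commutes with the
anchors, (\ref{eq:mc1}) holds. As it preserves brackets,
$$ r([X,X'])\circ\alpha+\theta\circ[X,X']
   =[r(X)+Y,\,r(X')+Y']\circ\alpha. $$
Expanding the right hand side and cancelling $r([X,X'])\circ\alpha$
gives (\ref{eq:mc2}).

\smallskip
(iv) Let $\tilde{\cF}$ be the foliation of $\tilde{G}$ defined by $\fh$.
It is the lift of $\cF(\fh)$, so it is transversely complete by
Lemma \ref{lem:cover}.

Suppose that $\fh$ is the Lie algebroid of a closed subgroupoid $K$ of
$\tilde{G}$. The leaves of $\tilde{\cF}$ are the cosets of $K$, which
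are closed embedded submanifolds. By Lemma \ref{lem:cover}, the
universal covering space of the manifold $G$ covers $\tilde{G}$. The
leaves there are the components of the inverse images of these cosets,
so they are closed too. Proposition \ref{prop:atiyah} gives
$\fa\cong T(Q)/C$ for a principal $C$-bundle $\mu\colon Q\ra W$. Form
the fibered product $Q\times_M Q$ with respect to the $C$-invariant
submersion $\bar{\src}\circ\mu$. Inside the gauge groupoid we obtain the
Lie groupoid
$$ (Q\times_M Q)/C\;\rightrightarrows\;W, $$
whose Lie algebroid is $\Ker(d(\bar{\src}\circ\mu))/C=\fb$. Thus $\fb$
is integrable.

Conversely, suppose that $\fb$ is the Lie algebroid of a Lie groupoid
$B$. Let $S$ be a source-fiber of $\tilde{G}$. Since $S$ is simply
connected, Theorem \ref{theo:lie} integrates the morphism
$\omega\circ dp\colon T(S)\ra\fb$ to a morphism
$\Phi\colon S\times S\ra B$ on the pair groupoid. Fix $z_0\in S$, and
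let $f(z)=\Phi(z,z_0)$. This is a map from $S$ to a source-fiber of $B$.
Since $f(z')=\Phi(z',z)f(z)$, its derivative at $z$ is $\omega\circ dp$
followed by right translation by $f(z)$. By (i), $f$ is a submersion and
$\Ker(df)=\tilde{\cF}|_S$. The leaves of $\tilde{\cF}$ in $S$ are
therefore the components of the fibers of $f$, and so they are closed.
This holds for every $S$. Lemma \ref{lem:closure}, applied to
$\tilde{G}$, now yields a closed subgroupoid with Lie algebroid $\fh$.
\end{proof}

\begin{rems} \rm
(1) The proof shows that two further conditions are equivalent to those
in (iv): that the transitive algebroid $\fa$ is integrable, and that the
lift of $\cF(\fh)$ to the universal covering space of $G$ has closed
leaves. It also exhibits a Hausdorff groupoid integrating $\fb(G,\fh)$
when these conditions hold.

(2) Local triviality of $\src$ was used only in (iv), through
Lemma \ref{lem:cover}, and there it cannot simply be dropped. Let
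$M=\RR^3\setminus\{0\}$, let $G$ be the groupoid of pairs of points of
equal height, and let $\fh=0$. Then $H$ consists of the units and is
transversely complete, and $\fb(G,\fh)=\cF(\src)$ is integrable. The
horizontal unit circle around the vertical axis at height $h$ represents
a unit of $\tilde{G}$ for $h\neq 0$, but not for $h=0$. So the units are
not closed in $\tilde{G}$, and $\fh$ is not developable.
\end{rems}

\end{document}
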